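# The variance of local digital estimators of intrinsic volumes for Boolean models and in the design based setting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider weighted sums of configuration counts as estimators of the intrinsic volume $V_k$ from a binary image in $\mathbb R^d$ with lattice distance $a$. Whatever the weights and the size of the configurations, an algorithm that is asymptotically unbiased for ellipsoids has variance at least of order $a^{2k+2-d}$ on every Boolean model with smooth convex grains. Hence, for $2k<d-2$, no local algorithm combines vanishing bias with bounded variance. This includes the Euler characteristic in three dimensions. The exponent and the threshold are sharp in every dimension: for Boolean models of balls, the classical voxel algorithm has variance of order $a^{2k+2-d}$ below the threshold, of order $\log(1/a)$ at it, and bounded above it. The lower bound has a design based counterpart for unions of two convex bodies. Finally, the results are applied to the known asymptotically unbiased estimators of the Euler characteristic in dimensions two and three.

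## 1. Introduction

Suppose that a set $X\subseteq\mathbb R^d$ is seen only at the points of a cubic lattice with lattice distance $a$. The usual way to estimate its intrinsic volumes $V_k(X)$ is a *local algorithm*. One counts the occurrences of each pattern of black and white points in a block of fixed size and forms a weighted sum of the counts. The basic question is whether the weights can be chosen so that the estimate is accurate in high resolution.

This question has mainly been studied through the mean. Svane [19] determined the $2\times2$ weights that are asymptotically unbiased for planar isotropic Boolean models and for smooth sets on an isotropic random lattice. In three dimensions, Ohser, Nagel and Schladitz [13, 14] found that the classical estimators of the specific Euler characteristic have a non-zero or even infinite asymptotic bias. Hörrmann and Svane [6] then found weights that remove this bias when the grains are balls. Without isotropy there are strong non-existence results, see [6, 8, 20].

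Much less is known about the variance. The closest results we know of concern the surface area in the design based setting, see Kampf [9] and Svane [21]. For a Boolean model observed without digitization, Hug, Last and Schulte [7] showed that all intrinsic volumes have finite asymptotic variance per unit volume. One might expect a good digital estimator to inherit this property.

We show that this is impossible when $2k<d-2$. If a local algorithm for $V_k$ is asymptotically unbiased for ellipsoids, then for every Boolean model with smooth convex grains, observed in a window $W$,

$$\operatorname{Var}\hat V_k\ \ge\ c\,\frac{a^{2k+2-d}}{V_d(W)}.$$

No choice of weights and no enlargement of the block avoids this. For the Euler characteristic in $\mathbb R^3$, the variance grows at least like $1/a$ as the image is refined. We also show that the bound is attained in every dimension, and that bounded variance is possible when $2k>d-2$. These results are Theorems 3.1 and 3.2.

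The fluctuations come from the edges where two grain boundaries cross. Such an edge meets about $a^{2-d}$ lattice cells. The weights along it may cancel on average. We prove that an algorithm whose weights cancel exactly along all edges cannot measure a single grain correctly.

Sections 2 and 3 introduce the estimators and state the main theorems. Section 4 proves the incompatibility just described, using an expansion of the volume of a union of large balls in the spirit of Kampf and Kiderlen [10] and Gorbovickis [3]. Section 5 proves the lower bound, using the Fourier approach to lattice point variances that goes back to Kendall [11]. Section 6 finds the exact order for balls, and Section 7 treats the design based setting. Section 8 applies the results to the estimators of [6] and [19].

## 2. Local digital estimators

Throughout, $d\ge2$, $0\le k<d$ and $m=d-k$. We write $B(r)$ for the ball of radius $r$ about the origin, $\kappa_j$ for the volume of the $j$-dimensional unit ball, $\oplus$ for Minkowski addition and $h(K,\cdot)$ for the support function. We put $\mathbf e(t)=e^{2\pi it}$ and $\mathcal Ff(\eta)=\int f(x)\mathbf e(-\langle\eta,x\rangle)\,dx$. A convex body is *smooth* if its boundary is $C^\infty$ with positive Gauss curvature.

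Let $\mathbb L=R(\mathbb Z^d+z_0)$, where $R$ is a rotation. The lattice is *stationary* if $z_0$ is uniform in $[0,1)^d$. It is *stationary isotropic* if, in addition, $R$ is uniform and independent of $z_0$.

Fix a finite set $S\subseteq\mathbb Z^d$ with at least two points. The configuration at $z\in a\mathbb L$ is $\omega=\{s\in S\mid z-aRs\in X\}$. A local algorithm for $V_k$ gives it a weight $a^kw(\omega)$ and sums over $z$. As usual $w(\emptyset)=0$. This is necessary for compact sets, and also for the mean to converge for Boolean models of all intensities.

The functions $\omega\mapsto 1_{\{\omega\cap T\ne\emptyset\}}$, $\emptyset\neq T\subseteq S$, form a basis for such weights. Every local algorithm can therefore be written as

$$\hat V_k(X)=a^k\sum_{T}c_T\,\#\big(a\mathbb L\cap(X\oplus aRT)\big)\tag{2.1}$$

with constants $c_T\in\mathbb R$. On a stationary lattice, isotropic or not, its mean is

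$$E\hat V_k(X)=a^{-m}\sum_Tc_T\,EV_d(X\oplus aRT).\tag{2.2}$$

The hyperplanes $(s-t)^\perp$, for distinct $s,t\in S$, cut $\mathbb R^d$ into open cones, which we call *chambers*. For a chamber $\Omega$, let $p_\Omega(T)$ be the point of $T$ that maximizes $\langle u,\cdot\rangle$ for all $u\in\Omega$. To each pair of chambers we attach the trigonometric polynomial

$$\Psi_{\Omega,\Omega'}(\zeta)=\sum_Tc_T\,\mathbf e\big(-\langle\zeta,\,p_\Omega(T)-p_{\Omega'}(T)\rangle\big).$$

It will describe the response of the algorithm to an edge with normals in $\Omega$ and $\Omega'$. We call the algorithm *degenerate* if all $\Psi_{\Omega,\Omega'}$ vanish identically. Equivalently,

$$\sum_Tc_T\,\phi\big(p_\Omega(T)-p_{\Omega'}(T)\big)=0\quad\text{for all }\Omega,\Omega'\text{ and all }\phi:\mathbb Z^d\to\mathbb R.\tag{2.3}$$

Our main example is the following. For $I\subseteq\{1,\dots,d\}$, let $T_I=\bigoplus_{i\in I}\{0,e_i\}$. For quantities $F_I$ indexed by such sets, put $\Delta_MF_\bullet=\sum_{I\subseteq M}(-1)^{|M\setminus I|}F_I$. The *voxel algorithm* is

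$$\hat V_k(X)=\frac{\kappa_d}{\kappa_k\kappa_m}\,a^k\sum_{|M|=m}\Delta_M\,\#\big(a\mathbb L\cap(X\oplus aRT_\bullet)\big).\tag{2.4}$$

Apart from the normalizing constant, this is the $k$th intrinsic volume of the union of closed lattice cubes centred at the black points, see [1].

## 3. The Boolean model

Let $\Xi=\bigcup_i(x_i+K_i)$ be a stationary Boolean model with intensity $\gamma>0$. The typical grain $K$ is compact and satisfies $EV_d(K\oplus B(1))<\infty$. Isotropy is not assumed. We observe $\Xi$ on $a\mathbb Z^d$ in a compact convex window $W$ and estimate the specific intrinsic volume $\overline V_k(\Xi)$ by

$$\hat V_k(\Xi)=\frac{a^{-m}}{N_0}\sum_zY_z,\qquad Y_z=\sum_Tc_T1_{\{z\in\Xi\oplus aT\}}.$$

The sum runs over the $N_0$ points $z\in a\mathbb Z^d$ with $z-aS\subseteq W$. The mean is $a^{-m}\sum_Tc_T(1-q_T)$, where

$$q_T=e^{-\gamma EV_d(K\oplus aT)}\longrightarrow e^{-\gamma EV_d(K)}>0\qquad(a\to0).$$

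For bounded grains we also use the asymptotic variance

$$\sigma^2(a)=\lim_{W\uparrow\mathbb R^d}V_d(W)\operatorname{Var}\hat V_k(\Xi)=a^{2k-d}\sum_{z\in a\mathbb Z^d}\operatorname{Cov}(Y_0,Y_z),$$

where the limit is taken along dilates of a fixed window.

We call an algorithm *admissible* if it is asymptotically unbiased in at least one of the following senses.

- **(U1)** $E\hat V_k(K)\to V_k(K)$ for every ellipsoid $K$ on a stationary isotropic lattice.
- **(U2)** The same holds on a stationary lattice of fixed orientation.
- **(U3)** $E\hat V_k(\Xi)\to\overline V_k(\Xi)$ for every Boolean model whose grains are uniform random rotations of a fixed ellipsoid, for every intensity.

**Theorem 3.1.** *Every admissible algorithm is non-degenerate. Let $\hat V_k$ be non-degenerate, and let $\Xi$ be a Boolean model whose typical grain is a smooth convex body with positive probability. Then there are $c,a_0,\rho>0$ such that*

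$$\operatorname{Var}\hat V_k(\Xi)\ge c\,\frac{a^{2k+2-d}}{V_d(W)}$$

*for all $a\le a_0$ and all windows $W$ containing a ball of radius $\rho$. In particular, if $2k<d-2$, no admissible algorithm has bounded variance as $a\to0$.*

**Theorem 3.2.** *The voxel algorithm satisfies (U1) for all $d$ and $k$. Suppose that the grains of $\Xi$ are balls whose radius has a bounded density with compact support in $(0,\infty)$. Then, as $a\to0$, its asymptotic variance satisfies*

$$\sigma^2(a)\asymp a^{2k+2-d}\ \text{ if }2k<d-2,\qquad\sigma^2(a)\asymp\log\tfrac1a\ \text{ if }2k=d-2,\qquad\sigma^2(a)=O(1)\ \text{ if }2k>d-2.$$

As in [7], our starting point is the Fock space representation [12, Theorem 1.1]. For a square integrable function $F$ of a Poisson process with intensity measure $\lambda$, it states that

$$\operatorname{Var}F=\sum_{j\ge1}\frac1{j!}\int(ED^jF)^2\,d\lambda^j,$$

where $D^j$ is the $j$-fold difference under addition of points. Let $K_1,K_2,\dots$ be independent typical grains and put

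$$f_j(x_1,\dots,x_j)=\sum_Tc_Tq_T\prod_{l=1}^j1_{K_l\oplus aT}(x_l).$$

The difference of $1_{\{z\notin\Xi\oplus aT\}}$ under addition of the grain $x_l+K_l$ is this same indicator multiplied by $-1_{K_l\oplus aT}(z-x_l)$. Therefore

$$\operatorname{Var}\sum_zY_z=\sum_{j\ge1}\frac{\gamma^j}{j!}\,E\int\Big(\sum_zf_j(z-x_1,\dots,z-x_j)\Big)^2dx.\tag{3.1}$$

For bounded grains, polarization gives

$$\sigma^2(a)=a^{2k-d}\sum_{j\ge1}\frac{\gamma^j}{j!}E[f_j]^2,\qquad[f]^2=\sum_{z\in a\mathbb Z^d}\int f(x)\overline{f(x+(z,\dots,z))}\,dx.\tag{3.2}$$

Here $[f]$ is the $L^2$ norm of $\sum_zf(\cdot+(z,\dots,z))$ over $[0,a)^d\times\mathbb R^{d(j-1)}$, so it is a seminorm.

The lower bounds use only the term $j=2$. Given numbers $b_T$, compact sets $K_1,K_2$ and $\xi\in\mathbb Z^d$, define

$$G_a(\xi,y)=a^{-d}\sum_Tb_T\int_{(K_1\oplus aT)\cap(y+K_2\oplus aT)}\mathbf e(-\langle\xi,x\rangle/a)\,dx.\tag{3.3}$$

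**Lemma 3.3.** *Let $b_T=c_Tq_T$, and suppose that $W$ contains a ball of radius $2D+4$. For all small $a$, independently of $W$, and all $\xi$,*

$$\operatorname{Var}\hat V_k(\Xi)\ge\frac{\gamma^2a^{2k}}{2\cdot8^d\,V_d(W)}\,E\Big(1_{\{K_1\subseteq B(D)\}}\int|G_a(\xi,y)|^2dy\Big).$$

*Proof.* Shrink $W$ by the factor $\frac12$ about the centre of the ball, and let $W'$ be the union of the lattice cells meeting the shrunken window. Then $V_d(W')\ge2^{-d}V_d(W)$, while $a^dN_0\le2^dV_d(W)$.

In (3.1), keep only $j=2$, $K_1\subseteq B(D)$ and $x_1\in W'$, and write $x_2=x_1+y$. The sum over $z$ may then be extended to all of $a\mathbb Z^d$. It becomes a periodic function of $x_1$ with Fourier coefficients $G_a(\xi,y)$. Bessel's inequality on each cell of $W'$ gives the claim. ∎

## 4. Consequences of asymptotic unbiasedness

This section proves the first assertion of Theorem 3.1. The main step is the following.

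**Proposition 4.1.** *An admissible algorithm satisfies*

$$\sum_Tc_TV_m(\operatorname{conv}T)=\beta,\qquad\text{where }\beta=\binom dk\frac{\kappa_d}{\kappa_k\kappa_m}.$$

If $T$ could be replaced by its convex hull in (2.2), this would follow from the kinematic formula. But the replacement causes an error of order $a^3$, which is not negligible when $m\ge3$. We must show that these errors cannot imitate $V_k$.

We use Hadwiger's integral for the Wills functional [4], applied to a finite set $T\subseteq\mathbb R^d$:

$$\mathcal W(T)=\int e^{-\pi\operatorname{dist}(x,T)^2}dx=2\pi\int_0^\infty V_d(T\oplus B(\rho))\,\rho e^{-\pi\rho^2}d\rho.\tag{4.1}$$

Let $\alpha(F,P)$ denote the normalized external angle of a polytope $P$ at a face $F$, with $\alpha(P,P)=1$. The next lemma is a Gaussian version of the expansions in [3, 10].

**Lemma 4.2.** *There are entire functions $g(a,T)=\sum_ng_n(T)a^n$, depending only on the congruence class of $T$, such that*

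$$\mathcal W(aT)=\sum_F\alpha(F,P)\,g(a,T\cap F),\qquad a>0,$$

*where $F$ runs over the non-empty faces of $P=\operatorname{conv}T$. If $\dim P=j$, then $g_j(T)=V_j(P)$, and $g_n(T)=0$ unless $n-j\in\{0,2,4,\dots\}$. For fixed $T$, the function $g(a,AT)$ is measurable and locally bounded in $(a,A)\in\mathbb C\times GL(d)$.*

*Proof.* Consider the Delaunay subdivision of $P$ generated by $T$. No general position is needed. A cell $\sigma$ has a circumcentre $o_\sigma\in\operatorname{aff}\sigma$. Its dual Voronoi face $\Pi_\sigma$ is a full-dimensional polyhedron in the affine subspace through $o_\sigma$ orthogonal to $\sigma$. Put

$$\mu_\sigma(a)=\int_{a(\Pi_\sigma-o_\sigma)}e^{-\pi|x|^2}\,\mathcal H^{d-\dim\sigma}(dx),$$

so that $\mathcal W(aT)=\sum_{t\in T}\mu_{\{t\}}(a)$.

The facets of $\Pi_\sigma$ are the $\Pi_{\sigma'}$ for which $\sigma$ is a facet of $\sigma'$. Let $\ell(\sigma,\sigma')$ be the signed distance from $\operatorname{aff}\sigma$ to $o_{\sigma'}$, positive on the side of $\sigma'$. As $a$ increases, the facet $a(\Pi_{\sigma'}-o_\sigma)$ moves outwards with this speed. Hence

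$$\mu_\sigma'(a)=\sum_{\sigma'}\ell(\sigma,\sigma')\,e^{-\pi a^2\ell(\sigma,\sigma')^2}\mu_{\sigma'}(a).$$

As $a\to0$, the polyhedron $a(\Pi_\sigma-o_\sigma)$ tends to the recession cone of $\Pi_\sigma$. This is the normal cone of $P$ at the smallest face $F$ containing $\sigma$. So $\mu_\sigma(0+)$ equals $\alpha(F,P)$ if $\dim\sigma=\dim F$, and is zero otherwise.

The cells contained in $F$ form the Delaunay subdivision of $T\cap F$. Integrating the differential equations repeatedly therefore gives the expansion, with

$$g(a,T)=\sum_{\sigma_0\subset\dots\subset\sigma_j}\ \int_{0<a_j<\dots<a_1<a}\ \prod_{i=1}^j\ell_i\,e^{-\pi a_i^2\ell_i^2}\,da_1\cdots da_j.\tag{4.2}$$

Here the sum is over chains of Delaunay cells with $\dim\sigma_i=i$, and $\ell_i=\ell(\sigma_{i-1},\sigma_i)$. For $j=0$ we have $g=1$.

Formula (4.2) is $a^j$ times an even entire function. Its leading coefficient is $\frac1{j!}\sum\prod_i\ell_i$. This equals $V_j(P)$, by repeated use of the pyramid formula $iV_i(\sigma')=\sum_\sigma\ell(\sigma,\sigma')V_{i-1}(\sigma)$ for $\dim\sigma'=i$. Finally, each $|\ell_i|$ is at most the circumradius of an affinely independent subset of $T$, which gives the local boundedness. ∎

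For $A\in GL(d)$, let $\omega(A)$ be the coefficient of $a^m$ in $\sum_Tc_T\mathcal W(aAT)$.

**Lemma 4.3.** *Let $K=A^{-1}B(1)$, and let $R$ be a random orthogonal matrix with any distribution. If $a^{-m}\sum_Tc_TEV_d(K\oplus aRT)\to\lambda$, then $E\omega(AR)=|\det A|\,\lambda/\kappa_k$.*

*Proof.* The function $f(a)=\sum_Tc_TEV_d(K\oplus aRT)$ is bounded, so $|f(a)|\le Ca^m$ for all $a>0$. By (4.1) and dominated convergence,

$$a^{-m}\sum_Tc_TE\mathcal W(aART)=2\pi|\det A|\int_0^\infty\frac{f(a/\rho)}{(a/\rho)^m}\,\rho^{k+1}e^{-\pi\rho^2}d\rho\longrightarrow\frac{|\det A|\,\lambda}{\kappa_k}.$$

By Lemma 4.2, the sum on the left is a power series in $a$. The limit is therefore its $m$th coefficient. ∎

*Proof of Proposition 4.1.* We first show that (U3) implies (U1). Fix an ellipsoid $K$ and put $\delta_T=EV_d(K\oplus aRT)-V_d(K)=O(a)$, with $R$ uniform. Convergence of the mean forces $\sum_Tc_T=0$. Hence

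$$e^{\gamma V_d(K)}E\hat V_k(\Xi)=\sum_{j=1}^m\frac{(-1)^{j-1}\gamma^j}{j!}\,a^{-m}\sum_Tc_T\delta_T^j+O(a).$$

By Miles' formula [17, Theorem 9.1.4], $e^{\gamma V_d(K)}\overline V_k(\Xi)$ is a polynomial in $\gamma$ with linear term $\gamma V_k(K)$. Polynomials of bounded degree that converge for all $\gamma>0$ converge coefficientwise. Thus $a^{-m}\sum_Tc_T\delta_T\to V_k(K)$, which is (U1) for $K$.

Now let $R$ be uniform on $O(d)$. Since an ellipsoid has a reflection symmetry, we may use this $R$ in (U1). With $K=A^{-1}B(1)$, Lemma 4.3 gives

$$E\omega(AR)=|\det A|\,V_k(K)/\kappa_k.\tag{4.3}$$

Under (U2), the lemma gives this value for $\omega(A)$ itself, for every $A$, and (4.3) follows again.

Put $Q=A^\top A$. If the $d\times m$ matrix $Y$ has orthonormal columns spanning $L$, then Jacobi's identity for complementary minors gives

$$V_k(K|L^\perp)=\kappa_k\det(Y^\top QY)^{1/2}/|\det A|,\tag{4.4}$$

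where $K|L^\perp$ is the orthogonal projection. Kubota's formula says that $V_k(K)=\beta\,EV_k(K|L^\perp)$ for uniform $Y$. So the right hand side of (4.3) equals $\beta\Phi(Q)$, where

$$\Phi(Q)=E\det(Y^\top QY)^{1/2}.$$

Next consider the left hand side. Let $F$ be a face of $P=\operatorname{conv}T$ with direction space $L$. We claim that

$$E\big(\alpha(ARF,ARP)\,\big|\,R|_L\big)=\alpha(F,P).\tag{4.5}$$

Indeed, $\alpha(ARF,ARP)$ is the probability that $(AR)^\top x$ lies in the normal cone of $P$ at $F$, where $x$ is standard Gaussian in $(ARL)^\perp$. Replace $R$ by $RU$, with $U$ uniform in $O(L^\perp)$. This leaves $R|_L$ unchanged and makes the direction of that vector uniform in $L^\perp$, proving (4.5).

Apply Lemma 4.2 to $ART$. Faces of dimension greater than $m$ do not contribute to the coefficient of $a^m$. By (4.5), the faces of dimension $m$ contribute $V_m(P)\Phi(Q)$ in the mean. For a face of smaller dimension, $g_m(AR(T\cap F))$ depends only on $Y_F^\top QY_F$, where $Y_F$ is $R$ applied to an orthonormal basis of $L$. Using (4.5) once more, (4.3) becomes

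$$\Big(\beta-\sum_Tc_TV_m(\operatorname{conv}T)\Big)\Phi(Q)=\sum_iE\,\psi_i(Y_i^\top QY_i)\tag{4.6}$$

for all positive definite $Q$. The sum is finite, each $Y_i$ has fewer than $m$ columns, and each $\psi_i$ is measurable and locally bounded.

For a symmetric matrix variable $X$, let $\partial_X$ be the matrix of operators $\frac12(1+\delta_{ij})\,\partial/\partial X_{ij}$. Let $\mathcal D$ be the determinant of the upper left $m\times m$ block of $\partial_Q$. On functions of $X=Y^\top QY$, the chain rule gives

$$\mathcal D=\det(Y_0\,\partial_XY_0^\top),$$

where $Y_0$ consists of the first $m$ rows of $Y$. This operator is zero if $Y$ has fewer than $m$ columns. By mollification and Fubini's theorem, $\mathcal D$ thus annihilates the right hand side of (4.6) in the sense of distributions.

If $Y$ has $m$ columns, then $\mathcal D=(\det Y_0)^2\det\partial_X$. Cayley's identity for symmetric $m\times m$ matrices [2, Theorem 2.2] states that

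$$\det(\partial_X)(\det X)^s=s\big(s+\tfrac12\big)\cdots\big(s+\tfrac{m-1}2\big)(\det X)^{s-1}.$$

With $s=\frac12$, this shows that $\mathcal D\Phi>0$. The constant in front of $\Phi$ in (4.6) must therefore vanish. ∎

The next lemma uses the idea behind the inversion of Radon transforms with respect to the Euler characteristic, see [15].

**Lemma 4.4.** *A degenerate algorithm satisfies $\sum_Tc_TV_j(\operatorname{conv}T)=0$ for all $j$.*

*Proof.* Fix a chamber $\Omega'$ and put $P_T=\operatorname{conv}T-p_{\Omega'}(T)$. For $u$ in the closure of a chamber $\Omega$, we have $h(P_T,u)=\langle u,p_\Omega(T)-p_{\Omega'}(T)\rangle$. Hence (2.3) gives $\sum_Tc_T=0$ and, for every $x\in\mathbb R^d$,

$$\sum_Tc_T1_{O_T}=0,\qquad O_T=\{u\in(-1,1)^d\mid\langle x,u\rangle>h(P_T,u)\}.$$

The set $O_T$ is empty if $x\in P_T$. Otherwise it is the interior of a $d$-dimensional polytope.

Every valuation on polytopes defines a linear functional on the span of their indicator functions [16, Section 6.2]. For the Euler characteristic, this functional takes the value $(-1)^d$ on the interior of a $d$-dimensional polytope. Applying it gives $\sum_Tc_T1_{\{x\notin P_T\}}=0$ for all $x$. Thus $\sum_Tc_T1_{P_T}=0$. Now apply the functional defined by $V_j$. ∎

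Proposition 4.1 and Lemma 4.4 show that admissible algorithms are non-degenerate.

## 5. General Boolean models

To complete the proof of Theorem 3.1, we estimate (3.3) from below.

Let $K$ be a smooth convex body, and let $x(\zeta)$ be its boundary point with outer normal $\zeta$. The divergence theorem and the method of stationary phase [5, Section 7.7] give, for $\phi\in C_c^\infty(\mathbb R^d)$,

$$a^{-\frac{d+1}2}\mathcal F(\phi1_K)(\zeta/a)=\sum_{\varepsilon=\pm1}\phi(x(\varepsilon\zeta))\,\mu_\varepsilon(\zeta)\,\mathbf e\big(-\varepsilon h(K,\varepsilon\zeta)/a\big)+O(a),\tag{5.1}$$

locally uniformly in $\zeta\ne0$. The functions $\mu_{\pm1}$ are continuous, have no zeros and depend only on $K$.

**Lemma 5.1.** *Let $U$ be a compact subset of a chamber $\Omega$. As $a\to0$,*

$$a^{-\frac{d+1}2}\mathcal F1_{K\oplus aT}(\zeta/a)-\sum_{\varepsilon=\pm1}\mu_\varepsilon(\zeta)\,\mathbf e\big(-\varepsilon h(K,\varepsilon\zeta)/a\big)\,\mathbf e\big(-\langle\zeta,p_{\varepsilon\Omega}(T)\rangle\big)\longrightarrow0\quad\text{in }L^2(U).$$

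*Proof.* Let $\varrho$ be the signed distance to $\partial K$, which is smooth in a tubular neighbourhood of $\partial K$. Given $\delta>0$, choose for each chamber $\Omega'$ a smooth function $\phi_{\Omega'}$ with values in $[0,1]$ and compact support in the part of this neighbourhood where $\nabla\varrho\in\Omega'$. We require that

- $\phi_{\varepsilon\Omega}(x(\varepsilon\zeta))=1$ for $\zeta\in U$ and $\varepsilon=\pm1$;
- $\phi=\sum_{\Omega'}\phi_{\Omega'}$ satisfies $\int_{\partial K}(1-\phi)^2d\mathcal H^{d-1}\le\delta$.

This is possible because almost all normals of $K$ lie in chambers.

On the support of $\phi_{\Omega'}$, we have $\varrho(x-at)=\varrho(x)-a\langle\nabla\varrho(x),t\rangle+O(a^2)$. For small $a$, the minimum over $t\in T$ is therefore attained at $p_{\Omega'}=p_{\Omega'}(T)$. So $K\oplus aT$ coincides with $K+ap_{\Omega'}$ on this support. It follows that

$$1_{K\oplus aT}=1_K+\sum_{\Omega'}\big((\phi_{\Omega'}1_K)(\cdot-ap_{\Omega'})-\phi_{\Omega'}1_K\big)+r_a,$$

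where

$$r_a=(1-\phi)(1_{K\oplus aT}-1_K)+\sum_{\Omega'}\big(\phi_{\Omega'}-\phi_{\Omega'}(\cdot-ap_{\Omega'})\big)1_{K+ap_{\Omega'}}.$$

The first part of $r_a$ is supported within distance $O(a)$ of $\partial K$, and the second part is $O(a)$ in $L^2$. Hence $\limsup a^{-1}\|r_a\|_2^2\le C\delta$, with $C$ independent of $\delta$.

By Plancherel's theorem, the squared $L^2$ norm of $\zeta\mapsto a^{-(d+1)/2}\mathcal Fr_a(\zeta/a)$ is $a^{-1}\|r_a\|_2^2$. Apply (5.1) to the other terms, and let $\delta\to0$. ∎

**Lemma 5.2.** *For a non-degenerate algorithm there is $\xi\in\mathbb Z^d\setminus\{0\}$ with the following property. If $K_1,K_2$ are smooth convex bodies and $b_T=b_T(a)\to qc_T$ with $q>0$, then*

$$\liminf_{a\to0}\,a^{d-2}\int|G_a(\xi,y)|^2dy>0.$$

*Proof.* Choose chambers with $\Psi_{\Omega,\Omega'}\not\equiv0$. The open cone $\Omega\oplus\Omega'$ contains a lattice point $\xi\ne0$. Let $U$ be a closed ball in the non-empty open set $\Omega\cap(\xi-\Omega')$, and write $\zeta'=\xi-\zeta$.

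Plancherel's theorem in the variable $y$ gives

$$a^{d-2}\int|G_a(\xi,y)|^2dy=\int|X_a(\zeta)|^2d\zeta,$$

where

$$X_a(\zeta)=a^{-d-1}\sum_Tb_T\,\mathcal F1_{K_1\oplus aT}(\zeta/a)\,\mathcal F1_{K_2\oplus aT}(\zeta'/a).$$

Apply Lemma 5.1 to both factors, and note that $\mathbf e(\langle\xi,p\rangle)=1$ for $p\in\mathbb Z^d$. We find that $X_a-M_a\to0$ in $L^1(U)$, where

$$M_a(\zeta)=q\sum_{\varepsilon,\varepsilon'}\mu^{1}_\varepsilon(\zeta)\,\mu^{2}_{\varepsilon'}(\zeta')\,\Psi_{\varepsilon\Omega,\varepsilon'\Omega'}(\zeta)\,\mathbf e\big(-\varphi_{\varepsilon\varepsilon'}(\zeta)/a\big)$$

and $\varphi_{\varepsilon\varepsilon'}(\zeta)=\varepsilon h(K_1,\varepsilon\zeta)+\varepsilon'h(K_2,\varepsilon'\zeta')$. The superscripts on $\mu$ refer to $K_1$ and $K_2$. The $M_a$ are uniformly bounded on $U$, and $|X_a|^2\ge|M_a|^2-2|M_a||X_a-M_a|$. It thus suffices to show that $\int_U|M_a|^2$ has a positive limit.

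Let $w_l$ be the support function of the smooth body $K_l\oplus(-K_l)$. Up to sign, the differences of the four phases are

$$w_1(\zeta),\qquad w_2(\zeta'),\qquad w_1(\zeta)\pm w_2(\zeta').$$

The first two have no critical points. At a critical point of one of the others, $\nabla w_1(\zeta)=\pm\nabla w_2(\xi-\zeta)$. Consider a ray from the origin that is not parallel to $\xi$. Along it, the left hand side is constant. The right hand side is injective, because the directions of $\xi-\zeta$ are distinct and $\nabla w_2$ is injective on the unit sphere. The critical points therefore form a null set.

Consequently each phase difference maps Lebesgue measure on $U$ to an absolutely continuous measure on $\mathbb R$. By the Riemann–Lebesgue lemma, the cross terms in $\int_U|M_a|^2$ tend to zero. Hence

$$\lim_{a\to0}\int_U|M_a|^2\ge q^2\int_U|\mu^1_1(\zeta)\,\mu^2_1(\zeta')\,\Psi_{\Omega,\Omega'}(\zeta)|^2d\zeta.$$

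This is positive, since a non-zero trigonometric polynomial cannot vanish on a ball. ∎

*Proof of Theorem 3.1.* The first assertion was proved in Section 4. Choose $D$ such that, with positive probability, the typical grain is smooth and contained in $B(D)$. Apply Lemma 3.3 with the vector $\xi$ of Lemma 5.2. By Lemma 5.2 and Fatou's lemma, the expectation in Lemma 3.3 is at least $ca^{2-d}$ for all small $a$. This bound does not depend on $W$. ∎

## 6. Boolean models with random balls as grains

We now prove Theorem 3.2. The lower bound for $2k<d-2$ will follow from Theorem 3.1 once we know that the voxel algorithm is admissible.

**Lemma 6.1.** *The voxel algorithm satisfies (U1).*

*Proof.* Let $K=A^{-1}B(1)$, $Q(y)=|Ay|^2$ and $|M|=m$. Let $\nu_I(y)$ be the number of $t\in T_I$ for which $y$ is the unique minimizer of $Q$ on $y+t-T_I$. Assign to almost every $x\in K\oplus aT_I$ the minimizer of $Q$ on $x-aT_I$. This gives

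$$V_d(K\oplus aT_I)=\int_K\nu_I(y/a)\,dy.$$

If $|\partial_iQ(y)|$ exceeds a constant depending only on $\|A\|$, then $Q$ is strictly monotone in the $i$th variable on $y+[-1,1]^d$. In that case $\nu_{I\cup\{i\}}(y)=\nu_I(y)$ for all $I$. So the bounded function $\nu=\Delta_M\nu_\bullet$ is supported within a bounded distance of the $k$-dimensional subspace

$$\Gamma=\{y\mid\partial_iQ(y)=0\text{ for all }i\in M\}.$$

It is also invariant under translations along $\Gamma$. Therefore

$$a^{-m}\Delta_MV_d(K\oplus aT_\bullet)=\int_{\Gamma^\perp}\nu(y)\,V_k\big(K\cap(\Gamma+ay)\big)\,dy.$$

This converges to some limit $\lambda$, and it is bounded uniformly over all rotations of $K$.

In a parallelepiped, the external angles at all translates of a given face add up to one. Lemma 4.2 thus gives $\mathcal W(aAT_I)=\sum_{J\subseteq I}g(a,AT_J)$, and so $\Delta_M\mathcal W(aAT_\bullet)=g(a,AT_M)$. By Lemma 4.3 with $R$ the identity, and by (4.4),

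$$\lambda=\kappa_kV_m(A\operatorname{conv}T_M)/|\det A|=V_k(K|L^\perp),\qquad L=\operatorname{span}T_M.$$

Now average over rotations, sum over $M$ and use Kubota's formula. ∎

For the upper bounds we take Laplace transforms in the squared radii. This turns balls into Gaussians and separates the coordinates. From now on $a\le1$, and $C$ denotes constants that do not depend on $a$, $j$ or the transform variables.

For a function $u$ on $\mathbb R$, put $\tau u(x)=u(x-a)$ and

$$Du=1_{(a/2,\infty)}(\tau u-u)=(\tau-1)\big(u1_{(a/2,\infty)}\big)+\tau\big(u1_{(-a/2,a/2]}\big).\tag{6.1}$$

On $\mathbb R^d$, let $D_i$ act in the $i$th variable and let $D_J=\prod_{i\in J}D_i$. If $K$ is a ball centred at the origin, then $1_{K\oplus aT_I}=\prod_{i\in I}(1+D_i)1_K$. Hence

$$\Delta_J1_{K\oplus aT_\bullet}=D_J1_K.\tag{6.2}$$

**Lemma 6.2.** *For $l=1,\dots,j$, let $s_l=1+it_l$ with $t_l\in\mathbb R$, let $u_l(x)=e^{-s_lx^2}$, and let $v_l$ be either $u_l$ or $Du_l$. Let $\Lambda$ be the second largest of the numbers $|s_l|$, with $\Lambda=1$ if $j=1$, and put $\lambda=\min(1,a\Lambda)$. Then*

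$$Z=\sum_{z\in a\mathbb Z}\ \prod_{l=1}^j\int v_l(x)\overline{v_l(x+z)}\,dx$$

*satisfies $0\le Z\le C^j/\lambda$. If $v_l=Du_l$ for at least one $l$, then $Z\le C^j\lambda$.*

*Proof.* For $\theta\in\mathbb R/\mathbb Z$, represented in $[-\frac12,\frac12]$, define

$$P_v(\theta)=\sum_{n\in\mathbb Z}\mathbf e(n\theta)\int v(x)\overline{v(x+an)}\,dx=a^{-1}\sum_{n\in\mathbb Z}\big|\mathcal Fv\big((\theta+n)/a\big)\big|^2.$$

For the functions used below, $P_v$ is continuous. Moreover, $\int P_v=\|v\|_2^2$, $P_{\tau v-v}=4\sin^2(\pi\theta)P_v$, and

$$Z=(P_{v_1}*\dots*P_{v_j})(0).$$

Let $u(x)=e^{-sx^2}$ with $s=1+it$, and put $L=|s|$. We claim that

$$P_u(\theta)\le C\Big(1+\frac1{aL}\Big),\qquad P_{Du}(\theta)\le Ca+C\theta^2\Big(1+\frac1{aL}\Big),\tag{6.3}$$

$$\int P_u\le C,\qquad\int P_{Du}+\int\theta^2P_u\le C\min(1,aL)^2.\tag{6.4}$$

The bounds (6.4) follow from $\|Du\|_2\le\|\tau u-u\|_2\le C\min(1,aL)$. The first bound in (6.3) follows from $|\mathcal Fu(\eta)|^2=\pi L^{-1}e^{-2\pi^2\eta^2/L^2}$.

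For the second bound, let $v=u1_{(a/2,\infty)}$. The integral $\mathcal Fv(\eta)$ has the decreasing amplitude $e^{-x^2}$ and the phase $tx^2+2\pi\eta x$. We use van der Corput's estimates [18, Chapter VIII].

- Where $x\le|\eta|/L$, the derivative of the phase is monotone and at least $4|\eta|$ in modulus. This part is at most $C/|\eta|$.
- On the remaining half-line, the second derivative is $2t$ and the amplitude is at most $e^{-\eta^2/L^2}$. This part is at most $CL^{-1/2}e^{-\eta^2/L^2}$. For $|t|\le1$ that bound is trivial.

Summing over $\eta=(\theta+n)/a$ gives $P_v(\theta)\le Ca\theta^{-2}+C(1+\frac1{aL})$. The last function in (6.1) is supported in an interval of length $a$, so its $P$ is constant and at most $a$. Thus (6.1) yields (6.3).

Now order the indices so that $|s_1|$ is largest. Then $a\le\lambda$ and $1+\frac1{a|s_1|}\le2/\lambda$, so $P_{v_1}\le C/\lambda$. Consequently

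$$Z\le C\lambda^{-1}\prod_{l\ge2}\int P_{v_l}.$$

By (6.4), this proves the first assertion. It also proves the second one if $v_l=Du_l$ for some $l\ge2$.

In the remaining case, $v_1=Du_1$ and $v_l=u_l$ for $l\ge2$. Let $P'=P_{u_2}*\dots*P_{u_j}$, understood as the point mass at zero if $j=1$. By (6.4), $P'$ has mass at most $C^j$ and second moment at most $C^j\lambda^2$. So (6.3) gives $Z\le C^j(a+\lambda^{-1}\lambda^2)\le C^j\lambda$. ∎

The next proposition supplies the logarithmic lower bound. It comes from pairs of balls that barely overlap.

**Proposition 6.3.** *Let $2k=d-2$, and let the grains of $\Xi$ be balls of positive radius. Suppose that for some chamber $\Omega$ and some unit vector $u_0\in\Omega$,*

$$\sum_Tc_T\langle v_T,u_0\rangle^m\ne0,\qquad\text{where }v_T=p_\Omega(T)-p_{-\Omega}(T).\tag{6.5}$$

*Then there is $c>0$ such that $\operatorname{Var}\hat V_k(\Xi)\ge c\log(1/a)/V_d(W)$ for all small $a$ and all windows containing a sufficiently large ball.*

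*Proof.* By Lemma 3.3 and Fatou's lemma, it suffices to show that $\int|a^kG_a(0,y)|^2dy\ge c\log(1/a)$ for fixed balls $K_1=B(r_1)$ and $K_2=B(r_2)$.

Write $y=(r_1+r_2-\delta)u$ with $|u|=1$, and put $L(y)=V_d(K_1\cap(K_2+y))$. Since $\frac{d+1}2=m-\frac12$, for small $\delta>0$ we have $L(y)=\delta^{m-1/2}\ell(\delta)$. Here $\ell$ is smooth up to zero and $\ell(0)>0$.

Let $U$ be a small ball about $(r_1+r_2)u_0$. For $y\in U$ and small $a$, the intersection in (3.3) lies close to $r_1u_0$. There, as in the proof of Lemma 5.1, the two dilations act as translations by $ap_\Omega(T)$ and $ap_{-\Omega}(T)$. Hence

$$a^kG_a(0,y)=a^{-m}\sum_Tb_TL(y-av_T).$$

Let $U_a=\{y\in U\mid\delta\ge C_0a\}$, with $C_0$ large. On $U_a$, Taylor's formula gives

$$a^kG_a(0,y)=\Pi_a(y)+\ell(0)\binom{m-1/2}{m}\delta^{-1/2}\sum_Tb_T\langle v_T,u\rangle^m+O(1+a\delta^{-3/2}).$$

Here $\Pi_a$ belongs to the span $\mathcal S$ of the partial derivatives of $L$ of order less than $m$. This is a fixed finite-dimensional space of bounded functions on $U\cap\{\delta>0\}$.

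The error term is bounded in $L^2(U_a)$. By (6.5), the middle term has $L^2(U_a)$ norm at least $c\sqrt{\log(1/a)}$. Its $L^1(U_a)$ norm is bounded, so its orthogonal projection onto $\mathcal S$ in $L^2(U_a)$ has bounded norm. Whatever $\Pi_a$ is, the norm of the whole expression is therefore at least $c\sqrt{\log(1/a)}-C$. ∎

*Proof of Theorem 3.2.* For the voxel algorithm, the sum in (6.5) is a positive multiple of $\sum_{|M|=m}\prod_{i\in M}|\langle e_i,u_0\rangle|$, so it is not zero. The lower bounds thus follow from Lemma 6.1, Theorem 3.1 and Proposition 6.3.

For the upper bounds, we may take the balls centred at the origin and treat a single $M$ in (2.4). By (6.1) and (6.2),

$$\gamma\,\Delta_JEV_d(K\oplus aT_\bullet)=\gamma\,EV_d\big(K\cap\{|x_i|\le a/2\text{ for }i\in J\}\big)=:\epsilon_J=O(a^{|J|}).$$

We have $q_{T_I}=e^{-\epsilon_\emptyset}\prod_{\emptyset\ne J\subseteq I}\big(1+(e^{-\epsilon_J}-1)\big)$. Expanding the product shows that $\Delta_Jq_{T_\bullet}=O(a^{|J|})$. The product rule for differences gives

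$$f_j(x_1,\dots,x_j)=\sum_{J_0\cup\dots\cup J_j=M}\Delta_{J_0}q_{T_\bullet}\prod_{l=1}^jD_{J_l}1_{K_l}(x_l).$$

There are at most $C^j$ terms. Fix one of them and call it $f$.

The squared radius has a density bounded by $Ce^{-2\rho}$ at $\rho>0$. For $s=1+it$,

$$\int_0^\infty e^{-s\rho}1_{B(\sqrt\rho)}(x)\,d\rho=s^{-1}\prod_{i=1}^de^{-sx_i^2}.$$

Apply Plancherel's theorem in the $j$ squared radii to the periodization of $f$. This gives

$$E[f]^2\le C^ja^{2|J_0|}\int_{\mathbb R^j}\prod_{i=1}^dZ_i\,d\nu,\qquad d\nu=\prod_{l=1}^j\frac{dt_l}{1+t_l^2}.$$

Here $Z_i$ is the quantity of Lemma 6.2, with $v_l=Du_l$ exactly when $i\in J_l$.

There are three kinds of coordinates.

- If $i\in J_1\cup\dots\cup J_j$, then $Z_i\le C^j\lambda$.
- Any other $i\in M$ belongs to $J_0$, and $a^2Z_i\le C^j\lambda$.
- The $k$ coordinates outside $M$ satisfy $Z_i\le C^j/\lambda$.

With $p=m-k=d-2k$, we obtain $E[f]^2\le C^j\int\lambda^p\,d\nu$.

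The measure $\nu$ has mass $\pi^j$. The event $\Lambda>L$ requires two of the $|s_l|$ to exceed $L$, so $\nu(\Lambda>L)\le C^jL^{-2}$ for $L\geq1$. For $p\ge1$, integration by parts gives

$$\int\lambda^p\,d\nu\le C^ja^p\Big(1+\int_1^{1/a}L^{p-3}dL\Big).$$

For $p\le0$, the same bound follows from $\lambda\ge a$. Inserting this in (3.2) and summing over $j$, we get

$$\sigma^2(a)\le C\Big(1+\int_1^{1/a}L^{d-2k-3}\,dL\Big).$$

This contains all three upper bounds. ∎

## 7. The design based setting

The divergence does not need a random set. It already occurs for two overlapping particles on a random lattice.

**Theorem 7.1.** *Let $\hat V_k$ be admissible, or just non-degenerate, and let the lattice be stationary, isotropic or not. Let $K$ be a smooth convex body, $X_y=K\cup(K+y)$ and $D>\operatorname{diam}K$. Then*

$$\liminf_{a\to0}\,a^{d-2-2k}\int_{B(D)}\operatorname{Var}\hat V_k(X_y)\,dy>0.$$

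*Proof.* By conditioning on $R$ and using Fatou's lemma, we may assume that $R$ is fixed. After rotating $K$, we may take it to be the identity. Take $\xi\ne0$ from Lemma 5.2, and put $K_1=K_2=K$ and $b_T=c_T$ in (3.3).

By inclusion–exclusion, the $\xi$th Fourier coefficient of $z_0\mapsto a^{-k}\hat V_k(X_y)$ is

$$H_a(y)=\alpha_a\big(1+\mathbf e(-\langle\xi,y\rangle/a)\big)-G_a(\xi,y),$$

where $\alpha_a$ does not depend on $y$. Bessel's inequality gives $\operatorname{Var}\hat V_k(X_y)\ge a^{2k}|H_a(y)|^2$.

Choose $D'$ with $\operatorname{diam}K<D'<D$. For small $a$, the function $G_a(\xi,\cdot)$ vanishes outside $B(D')$. The integral of $|1+\mathbf e(-\langle\xi,y\rangle/a)|^2$ over $B(D)\setminus B(D')$ has a positive limit. Hence $|\alpha_a|\le C\|H_a\|$, with norms taken in $L^2(B(D))$. It follows that $\|G_a(\xi,\cdot)\|\le C\|H_a\|$, and Lemma 5.2 completes the proof. ∎

## 8. Classical choices of weights

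For $d=3$ and $k=0$, the voxel algorithm is the estimator based on 26-adjacency of the black points. Of the four estimators compared in [13], it is the only one with finite asymptotic bias. By Theorem 3.2, its variance for balls is nevertheless of exact order $1/a$. The voxel estimators of the surface area and the integrated mean curvature have bounded variance for the same models.

The asymptotically unbiased estimators of the specific Euler characteristic in [6] and [19] were derived for balls. For $2\times\dots\times2$ configurations in dimensions two and three, this is already enough to force divergence.

**Proposition 8.1.** *Let $S=\{0,1\}^d$, and suppose that $\hat V_0$ is asymptotically unbiased for Boolean models of unit balls of all intensities.*

1. *If $d=3$, the algorithm is non-degenerate. Its variance is thus at least $c/(aV_3(W))$ in the situation of Theorem 3.1.*
2. *If $d=2$, the algorithm satisfies (6.5). Its variance is thus at least $c\log(1/a)/V_2(W)$ in the situation of Proposition 6.3.*

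*Proof.* The first step in the proof of Proposition 4.1, applied to the unit ball, and Lemma 4.3 show that the coefficient of $a^d$ in $\sum_Tc_T\mathcal W(aT)$ is 1.

Let $d=3$. No three points of $S$ are collinear. By Lemma 4.2 and (4.2), with $P_T=\operatorname{conv}T$,

$$1=\sum_Tc_TV_3(P_T)-\frac\pi{12}\sum_Tc_T\sum_{\dim F=1}\alpha(F,P_T)\,V_1(F)^3.$$

The inner sum equals $\sum\alpha_{\Omega\Omega'}|p_\Omega(T)-p_{\Omega'}(T)|^3$, taken over the unordered pairs of chambers with a common wall. Here $\alpha_{\Omega\Omega'}$ is the normalized angle of that wall. For a degenerate algorithm, the right hand side would therefore vanish, by Lemma 4.4 and (2.3).

Let $d=2$. Lemma 4.2 now gives $\sum_Tc_TV_2(P_T)=1$. Let $v_T$ and $v_T'$ be the vectors in (6.5) for the chambers $\{u_1>u_2>0\}$ and $\{u_1>-u_2>0\}$, respectively. Checking points, segments, the four triangles and the square gives

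$$v_{T,1}v_{T,2}-v'_{T,1}v'_{T,2}=2V_2(P_T).$$

So the quadratic forms $\sum_Tc_T\langle v_T,u\rangle^2$ and $\sum_Tc_T\langle v'_T,u\rangle^2$ have different coefficients of $u_1u_2$. One of them is not zero, and hence does not vanish identically on its chamber. ∎

In particular, the estimator of Hörrmann and Svane [6] has variance at least of order $1/a$. The planar estimators of the specific Euler characteristic in [19] contain a free parameter, and their variance is unbounded for every value of it.

For the Euler characteristic in $\mathbb R^3$, the variance of an admissible algorithm can thus be kept bounded only if the volume of the window grows at least like $1/a$. The number of voxels must then grow at least like $a^{-4}$.

Two questions remain open. In the critical case $2k=d-2$, we have not decided whether some other admissible algorithm has bounded variance. We also do not know whether the orders in Theorem 3.2 are attained for grains other than balls.
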